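\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\To}{\longrightarrow}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Fb}{\overline{\mathbb F}_q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\CC}{\mathcal C}
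\newcommand{\JJ}{\mathcal J}
\newcommand{\LA}{L\mathcal A}

\begin{document}

\title[Integral periods of canonical forms]{Integral periods of canonical forms, and unstable cohomology of $\GL_g(\Z)$ and $\SL_g(\Z)$ modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown proved that the canonical invariant differential forms embed in the real cohomology of $\GL_g(\Z)$, with or without compact supports according to their type, and that those of compact type embed in the cohomology of the link of the moduli space of tropical abelian varieties. We prove an integral refinement. Once the forms are normalised to have integer periods, the period map on forms of non-compact type has cokernel killed by $N_g$, the odd part of $|K_2(\Z)|\,|K_4(\Z)|\cdots|K_{2g-2}(\Z)|$. In particular these forms remain independent modulo $2$, and modulo every regular prime, for all odd $g$. For $p>g+1$, the embeddings of forms of compact type hold modulo $p$ if and only if $p$ does not divide $N_g$. The main step is a divisibility property of the top \'etale Chern class relative to the Tits building.
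\end{abstract}

\maketitle

\section{Introduction}

This paper studies the reduction modulo a prime of the unstable classes constructed by Brown in \cite{Br}. We begin with the situation over the real numbers.

\subsection{Canonical forms and unstable cohomology}
Write $\PP_n$ for the cone of positive definite real symmetric $n\times n$ matrices, on which $\gamma\in\GL_n(\R)$ acts by $X\mapsto\gamma X\gamma^T$. Put $L\PP_n=\PP_n/\R_{>0}^\times$ and $X_n=L\PP_n/\GL_n(\Z)$. As in \cite{Br}, we set
\[H_c^{\bullet}(\GL_n(\Z);R)=H_c^{\bullet}(\PP_n/\GL_n(\Z);R)=H_c^{\bullet-1}(X_n;R)\ .\]
The canonical forms are the closed invariant forms $\omega^{2j-1}=\tr\big((X^{-1}dX)^{2j-1}\big)$, for odd $j\geq 3$, and their products. They span the stable real cohomology of $\GL_n(\Z)$ \cite{Bo74}.

Let $g>1$ be odd. The forms of non-compact type make up the exterior algebra $\Omega_{nc}(g)$ on $\omega^5,\ldots,\omega^{2g-5}$. Those of compact type make up $\Omega_c(g)=\Omega_{nc}(g)\wedge\omega^{2g-1}$. Theorem 1.1 of \cite{Br} provides injections
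\begin{align*}
(i)\quad &\Omega^\bullet_{nc}(g)\otimes\R\hookrightarrow H^\bullet(\GL_n(\Z);\R)\quad\text{for }n\geq g\ ,\\
(ii)\quad &\Omega^\bullet_{c}(g)\otimes\R\hookrightarrow H_c^{\bullet+1}(\GL_g(\Z);\R)\ ,\\
(iii)\quad &\Omega^\bullet_{c}(g)\otimes\R\hookrightarrow H_c^{\bullet+2}(\GL_{g+1}(\Z);\R)\ ,
\end{align*}
together with two consequences $(iv)$, $(v)$ for special linear groups. Theorem 1.3 of \cite{Br} embeds $\Omega_c(g)\otimes\R$ in the cohomology of the link $|\LA_g^{\mathrm{trop}}|$ of the moduli space of tropical abelian varieties. Statement $(i)$ was announced by Lee \cite{Le} and also follows from work of Franke \cite{Fr}.

For fixed $g$ and any integral normalisation of the forms, $(i)$ stays true modulo all but finitely many primes. The known proofs give no information about the exceptions.

\subsection{An integral structure}
For $j\geq2$, let $k_j$ be the odd part of the order of $K_{2j-2}(\Z)$, and put
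\[N_n=k_2\,k_3\cdots k_n\ .\]
For odd $j$ let $w_j=2$. For even $j$ let $w_j$ be the denominator of $B_j/2j$, where $B_j$ is the Bernoulli number. The following facts may be found in \cite{We}. For even $j$,
\begin{equation}\label{bern}
|B_j|/2j=k_j/w_j\ ,
\end{equation}
so that $k_2=k_4=\cdots=k_{10}=1$ and $k_{12}=691$. For odd $j$, Vandiver's conjecture predicts $k_j=1$. No regular prime divides any $k_j$.

For odd $j\geq3$ we rescale the canonical forms by setting
\begin{equation}\label{beta}
\beta_j=\frac{(j-1)!\;k_j}{2\,(2j-1)!\;\zeta(j)}\;\omega^{2j-1}\ .
\end{equation}
Known results on regulators imply that $\beta_j$ has integer periods on the discrete group $\GL_\infty(\Q)$ (proposition \ref{prop: integral}). Choose a class $b_j\in H^{2j-1}(\GL_\infty(\Q);\Z)$ whose real image is the class of $\beta_j$. Our results hold for every such choice.

For a subset $I$ of $\JJ=\{3,5,\ldots,g-2\}$, let $\beta_I$ and $b_I$ denote the products over $j\in I$, in increasing order. Let $\Omega_{nc}(g)_\Z$ be the lattice spanned by the $\beta_I$, and $\Omega_c(g)_\Z$ the lattice spanned by the $\beta_I\wedge\beta_g$.

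\subsection{Results on ordinary cohomology}
We number the maps as in \cite{Br}.

\begin{thm}\label{thm: main}
Let $g>1$ be odd and $n\geq g$. The cokernel of the period map
\begin{equation}\label{per}
H_\bullet(\SL_n(\Z);\Z)\To\Hom\big(\Omega^\bullet_{nc}(g)_\Z,\Z\big)
\end{equation}
is annihilated by $N_g$. For every prime $p\nmid N_g$, the assignment $\beta_I\mapsto b_I$ defines injections
\begin{align*}
(i)\quad &\Omega^\bullet_{nc}(g)_\Z\otimes\F_p\hookrightarrow H^\bullet(\GL_n(\Z);\F_p)\ ,\\
(iv)\quad &\Omega^\bullet_{nc}(g)_\Z\otimes\F_p\hookrightarrow H^\bullet(\SL_n(\Z);\F_p)\ .
\end{align*}
In particular, if $p=2$ or if $p$ is regular, these maps are injective for all odd $g>1$.
\end{thm}

There is no lower bound on $p$ in this theorem. For example, $N_5=1$ because $K_4(\Z)$ and $K_8(\Z)$ vanish \cite{We,DEKM}. The periods of $\omega^5$ on $H_5(\SL_5(\Z);\Z)$ therefore form exactly the group $120\,\zeta(3)\,\Z$. The next consequence makes no reference to differential forms.

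\begin{cor}\label{cor: saturation}
Let $g>1$ be odd, and suppose that a non-zero multiple of $z\in H_i(\GL_\infty(\Z);\Z)$ comes from $\GL_g(\Z)$. Then $N_g\,z$ is the sum of a torsion class and a class coming from $H_i(\SL_g(\Z);\Z)$.
\end{cor}

Homological stability \cite{KMP} gives integral information in degrees up to about $g$. The classes above reach degree $\binom{g-1}{2}-1$.

\subsection{Compact supports and tropical abelian varieties}
For forms of compact type, the condition on $p$ is necessary as well as sufficient.

\begin{thm}\label{thm: compact}
Let $g>1$ be odd and let $p>g+1$ be prime. There is a class $b_g^c\in H_c^{2g-1}(X_g;\Z_{(p)})$ such that
\begin{equation}\label{introvol}
\int_{X_g}b_{\JJ}\,b^c_g=\int_{X_g}\beta_{\JJ}\wedge\beta_g=\pm\prod_{j=2}^g\frac{k_j}{w_j}\ .
\end{equation}
The assignment $\beta_I\wedge\beta_g\mapsto b_I\,b_g^c$ induces maps
\begin{align*}
(ii)\quad &\Omega^\bullet_{c}(g)_\Z\otimes\F_p\To H_c^{\bullet+1}(\GL_g(\Z);\F_p)\ ,\\
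(iii)\quad &\Omega^\bullet_{c}(g)_\Z\otimes\F_p\To H_c^{\bullet+2}(\GL_{g+1}(\Z);\F_p)\ ,\\
(vi)\quad &\Omega^\bullet_{c}(g)_\Z\otimes\F_p\To H^{\bullet}(|\LA_g^{\mathrm{trop}}|;\F_p)\ ,
\end{align*}
each of which is injective if and only if $p\nmid N_g$. If $p\nmid N_g$ and $p>g+2$, there is also an injection
\[(v)\quad\big(\Omega^\bullet_{nc}(g)_\Z\oplus\Omega^{\bullet-g}_{nc}(g)_\Z\big)\otimes\F_p\hookrightarrow H^\bullet(\SL_{g+1}(\Z);\F_p)\ .\]
\end{thm}

Thus $(ii)$, $(iii)$ and $(vi)$ fail modulo $691$ when $g=13$. Taking $g=p-2$ and applying Kummer's criterion, one finds that a prime $p\geq5$ is regular if and only if $(vi)$ is injective in genus $p-2$. The class $b_g^c$ takes the place of Brown's compactly supported representative of $\beta_g$. We do not assert that the two have the same real class.

\subsection{Products}
Let $\St_n$ be the Steinberg module. The cap products $z_{g,I}=b_I\cap[X_g]$ may be viewed in the algebra $\bigoplus_nH_\bullet(\GL_n(\Z);\St_n\otimes\Q)$, which is a graded-commutative Hopf algebra \cite{AMP,BCGP}. Let $\epsilon$ be its generator in rank one. Brown, Chan, Galatius and Payne extended $(ii)$ to an embedding of a symmetric algebra, with real coefficients. The counterpart modulo $p$ is as follows.

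\begin{cor}\label{cor: products}
Let $n\geq 2$, and let $p>n+1$ be a prime not dividing $N_n$. The part of rank $n$ of the free graded-commutative $\F_p$-algebra on $\epsilon$ and the $z_{g,I}$ embeds in
\[H_\bullet(\GL_n(\Z);\St_n\otimes\F_p)\ \subset\ H^{\binom n2-\bullet}(\SL_n(\Z);\F_p)\ .\]
\end{cor}

\subsection{Related work and remaining questions}
Besides \cite{AMP,BCGP}, progress since \cite{Br} includes the theorem of Brown, Panzer and Portner that the primitive forms of compact type generate a free Lie algebra \cite{BPP}, and Deng's proof of the Church--Farb--Putman conjecture \cite{Dg}. These results are all in characteristic zero. The closest result modulo $p$ that we know is due to Venkatesh \cite{Ve}. He uses \'etale Chern classes to study the cohomology attached to the trivial representation for division algebras over imaginary quadratic fields. There the quotient is compact and finitely many primes are excluded.

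Several ideas in the proof are taken from elsewhere. Pairing complementary forms to obtain the volume form is the strategy of \cite{Le,Br}. The relation between volumes and regulators is due to Borel \cite{Bo77}; see \cite{HK11} for its connection with the Bloch--Kato conjecture. Volumes of ideal simplices were used to represent regulators by Goncharov \cite{Go}. Trivialising a flat bundle by reduction modulo a prime goes back to Deligne and Sullivan \cite{DS}. The new ingredient is theorem \ref{thm: div}, which shows that $\beta_g$ stays integral relative to the boundary.

Two points are left open. We do not know whether \eqref{per} actually fails to be surjective at primes dividing $N_g$. For $p\leq g+1$, where $\GL_g(\Z)$ has elements of order $p$, we prove the analogue of $(ii)$ only on a congruence cover of $X_g$ (\S\ref{sect: proofmain}).

\subsection{Plan}
Section \ref{sect: periods} compares the forms $\beta_j$ with \'etale Chern classes, and \S\ref{sect: volume} computes the volume in \eqref{introvol}. In \S\ref{sect: building} the fundamental class of a congruence cover is lifted to the homology of a larger group. The divisibility theorem is proved in \S\ref{sect: chern}, and the results stated above are deduced in \S\ref{sect: proofs}.

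\section{Integral periods of canonical forms}\label{sect: periods}

Let $j\geq3$ be odd. All groups of rational matrices are given the discrete topology.

\subsection{Real classes}
A closed invariant $i$-form $\omega$ on $L\PP_n$ defines a class in $H^i(\GL_n(\Q);\R)$. It is represented by the cocycle sending $(\gamma_0,\ldots,\gamma_i)$ to the integral of $\omega$ over the linear simplex with vertices $\gamma_0\gamma_0^T,\ldots,\gamma_i\gamma_i^T$. This construction is multiplicative, and gives the de Rham class on arithmetic subgroups. For canonical forms it commutes with stabilisation. We write $\langle\omega,z\rangle$ for the pairing with homology.

Consider the holomorphic form on $\GL_n(\C)$
\[\vartheta_j=\frac{((j-1)!)^2}{(2j-1)!}\,\tr\big((X^{-1}dX)^{2j-1}\big)\ ,\qquad\text{so that}\qquad\beta_j=\frac{k_j}{2\,(j-1)!\,\zeta(j)}\,\vartheta_j\ .\]
It is the usual transgression of the $j$th Chern class. On $\SU(j)$, the form $\pm(2\pi i)^{-j}\vartheta_j$ represents the pull-back of the generator of $H^{2j-1}(S^{2j-1};\Z)$ by the first column map. By the theorem that Borel's regulator is twice Beilinson's \cite{Bu}, pairing with $\frac12\vartheta_j$ on $K_{2j-1}(\Q)$ gives, up to sign, the $j$th Chern class in real Deligne cohomology.

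\subsection{\'Etale classes}
Let $p$ be a prime. The standard representation has Chern classes $c_a$ in the \'etale cohomology $H^{2a}(B\GL_n(\Q)\times\mathrm{Spec}\,\Q,\Z/p^r(a))$ \cite{So}. Slant product with a homology class $z$ of degree $i$ gives $c_a/z\in H^{2a-i}(\Q,\Z/p^r(a))$. Taking limits over $r$ and $n$, we obtain a homomorphism
\[c_{j,p}:H_{2j-1}(\GL_\infty(\Q);\Z)\To H^1(\Q,\Z_p(j))\ .\]
The target is a finitely generated $\Z_p$-module of rank one. It contains Soul\'e's cyclotomic element
\[\kappa_{j,p}=\varprojlim_r\ \mathrm{cores}_{\Q(\zeta_{p^r})/\Q}\big((1-\zeta_{p^r})\otimes\zeta_{p^r}^{\otimes(j-1)}\big)\ .\]
We need the following known results. Here $K$-groups are mapped to homology by the Hurewicz map.

\begin{thm}\label{thm: known}
The space $K_{2j-1}(\Q)\otimes\Q$ has dimension one. It has a generator $e_j$ such that
\[\langle\tfrac12\vartheta_j,e_j\rangle=(j-1)!\,\zeta(j)\qquad\text{and}\qquad c_{j,p}(e_j)=\pm\frac{\kappa_{j,p}}{1-p^{j-1}}\ \in\ H^1(\Q,\Z_p(j))\otimes\Q\]
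for every prime $p$. If $p$ is odd, $H^1(\Q,\Z_p(j))$ is torsion-free, and the index of $\Z_p\kappa_{j,p}$ in it is the $p$-part of $k_j$.
\end{thm}

The dimension is due to Borel. The two formulae are the theorem of Beilinson, Deligne, Huber and Wildeshaus on cyclotomic elements; see \cite{De}, \cite[\S9]{HW} and \cite[Theorem 1.4.4]{HK99}. The element $e_j$ is a rational multiple of the trace of the element attached to a root of unity of prime order. Those references use Chern characters. Passing to Chern classes multiplies both regulators by $\pm(j-1)!$, and we absorb this factor in $e_j$. Finally, the index equals the order of $H^2(\Z[1/p],\Z_p(j))$ by \cite[\S6]{BK}, and this group is $K_{2j-2}(\Z)\otimes\Z_p$ \cite{We}.

\subsection{Comparison}

\begin{prop}\label{prop: integral}
The period $\langle\beta_j,z\rangle$ is an integer for all $z\in H_{2j-1}(\GL_\infty(\Q);\Z)$. For every prime $p$ there is a $\Z_p$-linear map $\iota:H^1(\Q,\Z_p(j))\to\Z_p$ such that $\iota(c_{j,p}(z))=\langle\beta_j,z\rangle$ for all $z$.
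\end{prop}

\begin{proof}
We first check that $\kappa_{j,2}$ generates $H^1(\Q,\Z_2(j))$ modulo torsion. The torsion subgroup has order two. It is generated by the cocycle $(\chi^j-1)/2$, where $\chi$ is the cyclotomic character. In $H^1(\Q,\Z/2)=\Q^\times/\Q^{\times2}$ this cocycle reduces to $-1$, whereas $\kappa_{j,2}$ reduces to the norm of $1-\zeta_{2^r}$, which is $2$. Hence $\kappa_{j,2}$ is not divisible by $2$ modulo torsion.

Since $\langle\beta_j,e_j\rangle=k_j$, theorem \ref{thm: known} now provides, for every $p$, a map $\iota$ with $\iota(c_{j,p}(e_j))=\langle\beta_j,e_j\rangle$.

By the Milnor--Moore theorem, $H_{2j-1}(\GL_\infty(\Q);\Q)$ is spanned by $e_j$ and by products $z'z''$, under block sum, of classes of positive degree. The form $\beta_j$ vanishes on such products because it is additive under block sum. So does $c_{j,p}$. Indeed, by the Whitney formula, $c_j/(z'z'')$ is a sum of terms $\pm(c_a/z')(c_{j-a}/z'')$ of total Galois degree one. In each term one factor lies in a group $\varprojlim_rH^0(\Q,\Z/p^r(i))$ with $i>0$, and this group is zero.

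It follows that $\langle\beta_j,z\rangle$ is rational and equals $\iota(c_{j,p}(z))$. It lies in $\Z_p$ for all $p$, and hence in $\Z$.
\end{proof}

\section{The volume in the integral normalisation}\label{sect: volume}

From now on $g>1$ is odd and $\ell=\binom{g+1}{2}-1$ is the dimension of $L\PP_g$. The group $\SL_g(\Z)$ acts faithfully on $L\PP_g$, preserves its orientation, and has quotient $X_g$.

\begin{prop}\label{prop: volume}
One has $\int_{X_g}\beta_3\wedge\beta_5\wedge\cdots\wedge\beta_g=\pm\prod_{j=2}^gk_j/w_j$.
\end{prop}

\begin{proof}
Let $\Theta=\vartheta_3\wedge\vartheta_5\wedge\cdots\wedge\vartheta_g$, and let $\Sigma_g\cong\SU(g)/\SO(g)$ be the manifold of symmetric matrices in $\SU(g)$. We claim that
\begin{equation}\label{dual}
\Big|\int_{\Sigma_g}\Theta\Big|=(2\pi)^{3+5+\cdots+g}\ .
\end{equation}
Let $u_1,\ldots,u_g$ be the standard basis of $\C^g$, and consider the map $\Sigma_g\to S^{2g-1}$ given by $X\mapsto Xu_1$. Its fibre over $u_2$ consists of the matrices $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\oplus(-X')$ with $X'\in\Sigma_{g-2}$. At such a point, the tangent vector $\eta X+X\eta^T$, for $\eta\in\mathfrak{su}(g)$, is sent to $\eta u_2+X\eta^Tu_1$. Those $\eta$ which kill $u_1$ give all tangent vectors to the sphere which lie in $u_1^\perp$, and $\eta=aE_{12}-\bar aE_{21}$ gives $2au_1$. So $u_2$ is a regular value, and its fibre is Poincar\'e dual to $\pm(2\pi i)^{-g}\vartheta_g$. Equation \eqref{dual} follows by induction, since $\Sigma_1$ is a point.

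Let $\nu$ be the invariant form of top degree on $\SL_g$ which generates $\bigwedge^{g^2-1}\mathfrak{sl}_g(\Z)^\vee$. The classical volume formulae \cite{Si,Ma} read
\[\int_{\SL_g(\Z)\backslash\SL_g(\R)}|\nu|=\prod_{j=2}^g\zeta(j)\ ,\qquad\int_{\SU(g)}|\nu|=\prod_{j=2}^g\frac{(2\pi)^j}{(j-1)!}\ .\]
The form $\Theta$ is invariant, holomorphic and of top degree on $\SL_g(\C)/\SO_g(\C)$, the variety of symmetric matrices of determinant one. It is therefore the quotient of $\nu$ by an invariant form on $\SO_g(\C)$. The map $A\mapsto AA^T$ makes both $\SL_g(\R)\to L\PP_g$ and $\SU(g)\to\Sigma_g$ into principal bundles for the same group $\SO(g)$. Consequently
\[\Big|\int_{X_g}\Theta\Big|=\Big|\int_{\Sigma_g}\Theta\Big|\ \prod_{j=2}^g\frac{(j-1)!\,\zeta(j)}{(2\pi)^j}=\prod_{j\text{ odd}}(j-1)!\,\zeta(j)\ \prod_{j\text{ even}}\frac{|B_j|}{2j}\ ,\]
where $2\leq j\leq g$ in each product. Now apply \eqref{bern} and the relation between $\beta_j$ and $\vartheta_j$.
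\end{proof}

\begin{example}
The space $X_3$ has a single perfect cell of top dimension. Its stabiliser in $\SL_3(\Z)$ has order $24$, and the integral of $\omega^5$ over it is $60\,\zeta(3)$ \cite{Br}. Since $\beta_3=\omega^5/(120\,\zeta(3))$, we recover $\int_{X_3}\beta_3=1/48=1/(w_2w_3)$.
\end{example}

\section{The Tits building and the fundamental class}\label{sect: building}

\subsection{Homology relative to the boundary}\label{sect: models}
Let $V=\Q^g$. Let $\TT^+$ be the poset of non-zero subspaces of $V$, and $\TT\subset\TT^+$ that of proper ones. For a subgroup $H\leq\GL_g(\Q)$, write $(BH,\partial BH)$ for the homotopy quotient of $(|\TT^+|,|\TT|)$ by $H$. Since $|\TT^+|$ is contractible, $BH$ is a classifying space for $H$.

By a \emph{model} we mean an $H$-complex $Y$ with contractible subcomplexes $Y(W)$, for $W\in\TT^+$, such that
\[Y(V)=Y\ ,\qquad\gamma Y(W)=Y(\gamma W)\ ,\qquad Y(W)\cap Y(W')=Y(W\cap W')\ ,\]
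where $Y(0)=\emptyset$. Put $\partial Y=\bigcup_{W\neq V}Y(W)$. The pair formed by the homotopy colimits of the $Y(W)$ over $\TT^+$ and $\TT$ maps equivariantly, and by homotopy equivalences, to both $(Y,\partial Y)$ and $(|\TT^+|,|\TT|)$. Thus any model computes $(BH,\partial BH)$, compatibly with maps of models.

For $H\leq\GL_g(\Z)$ we use the following model, and reserve the letter $Y$ for it. It is the space $L\PP_g^{\mathrm{rt}}$ of non-zero positive semi-definite matrices with rational kernel, up to scaling, with the cell structure given by perfect cones. The subcomplex $Y(W)$ consists of the matrices with image in $W\otimes\R$. By reduction theory \cite[Chapter II]{AMRT}, every rational polyhedral cone of semi-definite matrices is covered by finitely many perfect cones. In particular, linear homotopies towards a rational point are continuous, and $Y(W)$ is contractible.

Fix an odd prime $q$, and set
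\[G=\ker\big(\SL_g(\Z_{(q)})\to\SL_g(\F_q)\big)\ ,\qquad\Gamma=G\cap\SL_g(\Z)\ ,\qquad M=L\PP_g/\Gamma\ .\]
The group $\Gamma$ is torsion-free, so $M$ is an oriented aspherical manifold, and $\Gamma$ permutes the cells outside $\partial Y$ freely. Hence $H^\bullet(B\Gamma,\partial B\Gamma)=H_c^\bullet(M)$, and there is a fundamental class $\mu\in H_\ell(B\Gamma,\partial B\Gamma;\Z)$. Denote by
\[f:(B\Gamma,\partial B\Gamma)\To(BG,\partial BG)\]
the natural map.

\subsection{A reduced boundary}
The following construction is a substitute for the boundary of the reductive Borel--Serre compactification. Let $H$ be $\Gamma$ or $G$. For a non-empty flag $F$ in $\TT$, let $P(F)\subset\SL_g$ be its stabiliser and $U(F)$ the unipotent radical of $P(F)$.

For $0\leq s\leq g-2$, let $\mathcal G_s$ be the groupoid of chains of flags $F_0\supsetneq\cdots\supsetneq F_s$, with morphisms given by elements of $H$. Barycentric subdivision identifies $\partial BH$ with the realisation of the semi-simplicial space $s\mapsto B\mathcal G_s$. A chain has automorphism group $H\cap P(F_0)$, in which $H\cap U(F_s)$ is normal. Dividing by these normal subgroups gives groupoids $\mathcal G_s^{\red}$. Since $U(F_s)\subset U(F_{s-1})$, all the face functors descend to them. We obtain a space $\partial^{\red}BH$ and a map
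\[\rho:\partial BH\To\partial^{\red}BH\ ,\]
both natural in $H$.

\begin{lem}\label{lem: reduced}
The following hold.
\begin{enumerate}
\item For $H=G$, the map $\rho$ is an isomorphism on rational homology.
\item $H_{\ell-1}(\partial^{\red}B\Gamma;\Q)=0$.
\item The natural map $H_\bullet(\partial B\Gamma)\to H_\bullet(\partial Y/\Gamma)$ factors through $\rho_*$.
\end{enumerate}
\end{lem}

\begin{proof}
(1). Fix a chain, and put $P=G\cap P(F_0)$ and $U=G\cap U(F_s)$. It is enough to show that $P\to P/U$ is a rational homology isomorphism. Choose a basis of $\Z^g$ adapted to $F_0$. There is a diagonal element $t\in P$ which acts on the successive quotients of $F_s$ by strictly decreasing integer powers of $1+q$. It is central in $P/U$, and its eigenvalues on $\mathrm{Lie}\,U(F_s)$ are greater than $1$. Now $U$ is an increasing union of lattices, so $H_i(U;\Q)=H_i(\mathrm{Lie}\,U(F_s))$ by Nomizu's theorem. Thus $t-1$ is invertible on $H_i(U;\Q)$ for $i>0$. A central element acts trivially on group homology, whence $H_\bullet(P/U;H_i(U;\Q))=0$ for $i>0$.

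(2). The automorphism groups of $\mathcal G_s^{\red}$ are now arithmetic subgroups of $P(F_0)/U(F_s)$. By \cite{BS}, their rational homology vanishes above degree $\binom g2-\dim U(F_s)\leq\binom g2-g+1$. As $s\leq g-2$, that of $\partial^{\red}B\Gamma$ vanishes above degree $\binom g2-1$. This is smaller than $\ell-1=\binom g2+g-2$.

(3). Attach to a chain the complex $Y(W)$, where $W$ is the smallest member of $F_0$. This is compatible with faces. The homotopy colimit of these complexes over $\mathcal G_\bullet$ maps by an equivalence to the homotopy quotient of $\partial Y$. The group $U(F_s)$ acts trivially on $W$, and hence on $Y(W)$. The map to $\partial Y/\Gamma$ therefore factors through the homotopy colimit over $\mathcal G_\bullet^{\red}$. The latter is equivalent to $\partial^{\red}B\Gamma$ because each $Y(W)$ is contractible.
\end{proof}

\begin{cor}\label{cor: lift}
The class $f_*\mu$ is the image of a class $\xi\in H_\ell(G;\Q)$. For every $b\in H^\bullet(G;\Q)$, the boundary of $f^*b\cap\mu$ maps to zero in $H_\bullet(\partial Y/\Gamma;\Q)$.
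\end{cor}

\begin{proof}
By (2), $\rho_*\partial\mu=0$. By (1) and naturality, $\partial f_*\mu=0$ rationally, which gives $\xi$. Again by (1), the restriction of $f^*b$ to $\partial B\Gamma$ has the form $\rho^*b'$. So $\rho_*\partial(f^*b\cap\mu)=\pm b'\cap\rho_*\partial\mu=0$, and we conclude by (3).
\end{proof}

\subsection{The volume of the lifted class}

\begin{lem}\label{lem: xi}
If $\theta$ is an invariant $\ell$-form on $L\PP_g$, then $\langle\theta,\xi\rangle=\int_M\theta$.
\end{lem}

\begin{proof}
Let $E$ be the simplicial set of all tuples of non-zero positive semi-definite rational matrices. Let $E(W)$ consist of the tuples whose entries have image in $W$. This is a model for $G$.

Define $v(x_0,\ldots,x_\ell)$ to be the integral of $\theta$ over the oriented linear simplex with vertices $x_i$ if these are linearly independent, and zero otherwise. The integral converges, since the simplex is covered by finitely many perfect cells and $X_g$ has finite volume. The cochain $v$ is $G$-invariant and vanishes on $\partial E$. It is a cocycle, because the faces of an $(\ell+1)$-simplex mapped affinely to $\R^\ell$ cover almost every point with total multiplicity zero. So $v$ defines a class in $H^\ell(BG,\partial BG;\R)$. Restricting $v$ to the orbit of the identity matrix shows that this class maps to that of $\theta$ in $H^\ell(G;\R)$. Therefore $\langle\theta,\xi\rangle=\langle v,f_*\mu\rangle$.

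Subdivide $Y$ barycentrically, taking as barycentre of a cone the sum of its generators $\lambda\lambda^T$, with $\lambda$ primitive. This gives a $\Gamma$-equivariant map of models $Y\to|E|$. Hence $\langle v,f_*\mu\rangle$ is the sum of the integrals of $\theta$ over representatives of the $\Gamma$-orbits of $\ell$-simplices of $Y$, which is $\int_M\theta$.
\end{proof}

\section{The top Chern class at infinity}\label{sect: chern}

\subsection{Divisibility}
The next theorem is an integral replacement for the vanishing of $\omega^{2g-1}$ along the boundary, which is the key property of this form in \cite{Br}.

\begin{thm}\label{thm: div}
Let $p\neq q$ be a prime and $m\geq0$ an integer. Suppose that $z\in H_{2g-1}(G;\Z)$ maps to $my$ for some $y\in H_{2g-1}(BG,\partial BG;\Z)$. Then $\langle\beta_g,z\rangle\in m\,\Z_{(p)}$.
\end{thm}

We first fix some notation. Let $r\geq1$ and $\Lambda=\Z/p^r(g)$. If $S$ is a functor from a small category $\CC$ to schemes over $\Z[1/p]$, let $H^\bullet(\CC,S)$ be the \'etale cohomology, with coefficients in $\Lambda$, of the simplicial scheme $s\mapsto\coprod_{x_0\to\cdots\to x_s}S(x_0)$. There is a spectral sequence, with the product taken over non-degenerate chains,
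\begin{equation}\label{ss}
E_1^{s,t}=\prod_{x_0\to\cdots\to x_s}H^t(S(x_0),\Lambda)\quad\Longrightarrow\quad H^{s+t}(\CC,S)\ .
\end{equation}

We take for $\CC$ the category whose objects are the elements of $\TT$, a morphism $W\to W'$ being an element $\gamma\in G$ with $\gamma W\subset W'$. Regard $G$ as a category with one object. Up to homotopy, the forgetful functor $\CC\to G$ induces the inclusion $\partial BG\to BG$ on nerves.

For $W\in\TT^+$, the module $W\cap\Z_{(q)}^g$ is a direct summand of $\Z_{(q)}^g$. Let $\overline W\subset\F_q^g$ be its reduction. Let $S(W)$ be the associated affine space over $\Z_{(q)}$, with its zero section removed. Then $S$ is a functor on $\CC$, the group $G$ acts on $S(V)$, and the inclusions $S(W)\subset S(V)$ induce a restriction map
\[\mathrm{res}:H^\bullet(G,S(V)_{\Qb})\To H^\bullet(\CC,S_{\Qb})\]
which commutes with $\mathrm{Gal}(\Qb/\Q)$.

Choose a valuation ring $O$ of $\Qb$ with residue field $\Fb$. Over each of $\Qb$, $O$ and $\Fb$, the cohomology of $S(W)$ is free of rank one in degrees $0$ and $2\dim W-1$, and is zero otherwise. The restriction maps from $O$ to the two fields are isomorphisms. These facts follow from purity and homotopy invariance. By \eqref{ss} we obtain specialisation isomorphisms
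\begin{equation}\label{sp}
H^\bullet(G,S(V)_{\Qb})\cong H^\bullet(G,S(V)_{\Fb})\ ,\qquad H^\bullet(\CC,S_{\Qb})\cong H^\bullet(\CC,S_{\Fb})\ .
\end{equation}
They commute with $\mathrm{res}$, and with pull-back from $H^\bullet(BG;\Lambda)$ and $H^\bullet(\partial BG;\Lambda)$.

The group $G$ acts trivially on $S(V)_{\Fb}$. The canonical generator of $H^{2g-1}(S(V)_{\Fb},\Lambda)=\Z/p^r$ therefore pulls back to an equivariant class. By \eqref{sp} it defines
\[\psi\in H^{2g-1}(G,S(V)_{\Qb})\ .\]

\begin{lem}\label{lem: boundary}
One has $\mathrm{res}(\psi)=0$, and the map $H^\bullet(\partial BG;\Lambda)\to H^\bullet(\CC,S_{\Qb})$ is injective.
\end{lem}

\begin{proof}
By \eqref{sp} we may work over $\Fb$. Let $\TT_q$ be the poset of proper non-zero subspaces of $\F_q^g$. For $U\in\TT_q$, let $\overline S(U)$ be the punctured affine space of $U$ over $\Fb$. Since $G$ is trivial modulo $q$, the assignment $W\mapsto\overline W$ is a functor $\CC\to\TT_q$, and $S_{\Fb}$ is the pull-back of $\overline S$ along it.

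By its definition, $\mathrm{res}(\psi)$ is pulled back from $H^{2g-1}(\TT_q,\overline S)$. A strict chain in $\TT_q$ starting in dimension $a\leq g-1$ has $s\leq g-1-a$, and contributes to \eqref{ss} only for $t\leq2a-1$. Then $s+t\leq2g-3$. So this group vanishes, which proves the first assertion.

For each $U\in\TT_q$, choose a vector $v_U\in U\otimes\Fb$ which lies in no $U'\otimes\Fb$ with $U'\subsetneq U$ defined over $\F_q$. The vectors attached to any chain are linearly independent. In the affine space over $\Fb$ with coordinates $(t_{U'})_{U'\in\TT_q}$, let $Z(U)$ be the closed subvariety of points such that $\sum t_{U'}=1$ and whose support is a chain of subspaces of $U$. Then
\[Z(U)\To\overline S(U)\ ,\qquad t\mapsto\sum t_{U'}v_{U'}\ ,\]
is well defined and natural in $U$. The variety $Z(U)$ is a cone whose vertex is the point supported on $U$ alone. By homotopy invariance it has the cohomology of a point. It follows from \eqref{ss} that the composition
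\[H^\bullet(\partial BG;\Lambda)\To H^\bullet(\CC,S_{\Fb})\To H^\bullet\big(\CC,W\mapsto Z(\overline W)\big)\]
is an isomorphism. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm: div}]
The Gysin sequence gives an exact sequence of Galois modules
\[0\To H^{2g-1}(BG;\Lambda)\To H^{2g-1}(G,S(V)_{\Qb})\To\Z/p^r\To0\ ,\]
in which $\psi$ maps to $1$. For $\sigma\in\mathrm{Gal}(\Qb/\Q)$, put $a(\sigma)=\sigma\psi-\psi\in H^{2g-1}(BG;\Lambda)$.

The top Chern class is the cycle class of the zero section. By the description of the Abel--Jacobi map as an extension class \cite[Lemma 9.4]{Ja}, applied over a finite complex carrying $z$, the cocycle $\sigma\mapsto\langle a(\sigma),z\rangle$ is continuous and represents $\pm c_g/z$. These cocycles are compatible as $r$ varies, so their limit represents $\pm c_{g,p}(z)$.

By lemma \ref{lem: boundary}, $\mathrm{res}(\sigma\psi-\psi)=0$, and therefore $a(\sigma)$ restricts to zero on $\partial BG$. Choose a lift $\tilde a(\sigma)\in H^{2g-1}(BG,\partial BG;\Lambda)$. Then
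\[\langle a(\sigma),z\rangle=m\,\langle\tilde a(\sigma),y\rangle\in m\Lambda\ .\]
This holds for all $r$, so the limiting cocycle takes values in $m\,\Z_p(g)$. Hence $c_{g,p}(z)\in m\,H^1(\Q,\Z_p(g))$, and proposition \ref{prop: integral} completes the proof.
\end{proof}

\subsection{A compactly supported class}
Put
\begin{equation}\label{Dq}
D_q=|\SL_g(\F_q)|\ \prod_{j=2}^g\frac{k_j}{w_j}=N_g\;q^{\binom g2}\prod_{j=2}^g\frac{q^j-1}{w_j}\ .
\end{equation}
The integral of a class whose degree is not $\ell$ is understood to be zero.

\begin{cor}\label{cor: pairing}
There is a class $b^c\in H_c^{2g-1}(M;\Z[1/q])$ such that, for $I,J\subset\JJ$,
\[\int_Mb_I\,b_J\,b^c=\begin{cases}\pm D_q&\text{if }J=\JJ\setminus I\ ,\\0&\text{otherwise}\ .\end{cases}\]
\end{cor}

\begin{proof}
Let $L=H_{2g-1}(B\Gamma,\partial B\Gamma;\Z)$. Let $L_0\subset L$ be the subgroup of those $y$ for which $f_*y$ lifts to $H_{2g-1}(G;\Q)$. The quotient $L/L_0$ is finitely generated and torsion-free, so $L_0$ is a direct summand.

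For $y\in L_0$, choose $m\geq1$ and $z\in H_{2g-1}(G;\Z)$ mapping to $mf_*y$, and set $\varphi(y)=\langle\beta_g,z\rangle/m$. The case $m=0$ of theorem \ref{thm: div} shows that $\varphi$ is a well-defined homomorphism. The general case shows that it takes values in $\Z[1/q]$. Extend $\varphi$ to $L$, and let $b^c$ be a cohomology class inducing the extension.

The class $b_\JJ\cap\mu$ lies in $L_0$, since its image under $f_*$ lifts to $b_\JJ\cap\xi$. By lemma \ref{lem: xi} and proposition \ref{prop: volume}, and because $M\to X_g$ has degree $|\SL_g(\F_q)|$,
\[\int_Mb_\JJ\,b^c=\pm\varphi(b_\JJ\cap\mu)=\pm\langle\beta_\JJ\wedge\beta_g,\xi\rangle=\pm\int_M\beta_\JJ\wedge\beta_g=\pm D_q\ .\]
Finally, in real cohomology $b_Ib_J$ is zero if $I$ meets $J$, and equals $\pm b_{I\cup J}$ otherwise.
\end{proof}

\section{Cohomology classes modulo $p$}\label{sect: proofs}

Fix a prime $p$. We choose $q$ as Minkowski did when bounding the orders of finite subgroups of $\GL_g(\Z)$. If $p=2$, take $q=3$. If $p$ is odd, take an odd prime $q$ which is a primitive root modulo $p^2$.

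In both cases $v_p(q^j-1)=v_p(w_j)$ for all $j\geq2$, by von Staudt's theorem. For odd $p$, the common value is $1+v_p(j)$ if $p-1$ divides $j$, and $0$ otherwise. For $p=2$, it is $1$ if $j$ is odd and $2+v_2(j)$ if $j$ is even. So \eqref{Dq} gives
\begin{equation}\label{unit}
D_q\in N_g\cdot\Z_{(p)}^\times\ .
\end{equation}

\subsection{Ordinary cohomology}\label{sect: proofmain}

\begin{proof}[Proof of theorem \ref{thm: main}]
The Poincar\'e duals of the classes $b_Jb^c$ lie in $H_\bullet(M;\Z_{(p)})=H_\bullet(\Gamma;\Z_{(p)})$. Push them forward to $\SL_n(\Z)$. By corollary \ref{cor: pairing}, the period map sends them to $\pm D_q$ times the basis dual to the $\beta_I$. By \eqref{unit}, the localisation at $p$ of the cokernel of \eqref{per} is killed by $N_g$. As $p$ is arbitrary, so is the cokernel itself.

If $p\nmid N_g$, the same cycles pair non-degenerately with the $b_I$ modulo $p$. This proves $(iv)$. Statement $(i)$ follows because $(iv)$ factors through it.
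\end{proof}

When $p\nmid N_g$, this pairing also shows that the $b_Jb^c$ are independent in $H_c^\bullet(M;\F_p)$. This is the version of $(ii)$ on a congruence cover, and it needs no lower bound on $p$.

\begin{proof}[Proof of corollary \ref{cor: saturation}]
By theorem \ref{thm: main}, there is a class $z'\in H_i(\SL_g(\Z);\Z)$ on which every $\beta_I$ has the same period as on $N_gz$. Any other monomial in the $\beta_j$ has a factor $\beta_j$ with $j\geq g$. For $j>g$ this factor vanishes identically on $\PP_g$, and for $j=g$ it is exact on $X_g$ by \cite{BL}. Such a monomial therefore vanishes on both $z$ and $z'$. By \cite{Bo74}, $N_gz-z'$ is torsion.
\end{proof}

\subsection{Compact supports}
Write $A_n=|\LA_n^{\mathrm{trop}}|=L\PP_n^{\mathrm{rt}}/\GL_n(\Z)$. The map $X\mapsto X\oplus0$ identifies $A_{n-1}$ with the complement of $X_n$ in $A_n$ \cite[Corollary 4.12]{BBC}. The next lemma is a topological form of the inflation argument of that paper.

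\begin{lem}\label{lem: inflation}
The inclusion $A_{n-1}\to A_n$ is null-homotopic.
\end{lem}

\begin{proof}
Let $\tau$ be the function on $\PP_{n-1}^{\mathrm{rt}}$ which is linear on each perfect cone and equals $1$ on its generators $\lambda\lambda^T$. On the cone of a quadratic form $Q$ it is $\tr(QX)/\min Q$. It is invariant under $\GL_{n-1}(\Z)$, so $(X,t)\mapsto\big((1-t)X/\tau(X)\big)\oplus t$ descends to a homotopy from the inclusion to a constant map. Continuity follows from the finiteness property recalled in \S\ref{sect: models}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm: compact}]
Put $R=\Z_{(p)}$. Since $p>g+1$, the numbers $w_2,\ldots,w_g$ and $|\SL_g(\F_q)|$ are units in $R$. The cohomology of $X_g$ over $R$, with or without compact supports, is therefore the $\SL_g(\F_q)$-invariant part of that of $M$. Let $b_g^c$ be the average of $b^c$ over this group, with its sign chosen so that the first equality in \eqref{introvol} holds. The classes $b_I$ are invariant. So corollary \ref{cor: pairing} gives
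\begin{equation}\label{levelone}
\langle b_J\,b_g^c\,,\,z_{g,I}\rangle=\begin{cases}\pm\prod_{j=2}^gk_j/w_j&\text{if }J=\JJ\setminus I\ ,\\0&\text{otherwise}\ ,\end{cases}
\end{equation}
where $z_{g,I}=b_I\cap[X_g]\in H_\bullet(A_g,A_{g-1};R)$.

The maps $(ii)$, $(vi)$ and $(iii)$ send $\beta_J\wedge\beta_g$ to the successive images of $b_Jb_g^c$ in
\[H_c^i(X_g;\F_p)\To H^i(A_g;\F_p)\To H_c^{i+1}(X_{g+1};\F_p)\ .\]
The second arrow is the connecting homomorphism of the pair $(A_{g+1},A_g)$. It is injective for $i>0$ by lemma \ref{lem: inflation}.

Suppose that $p\mid N_g$. Integration identifies $H_c^\ell(X_g;R)$ with $R$, so $b_\JJ\,b_g^c$ is divisible by $p$. None of the three maps is then injective.

Suppose that $p\nmid N_g$. It is enough to prove that $(vi)$ is injective. By lemma \ref{lem: inflation}, $A_g/A_{g-1}\simeq A_g\vee\Sigma A_{g-1}$. Hence for $i>0$,
\[H_i(A_g,A_{g-1};R)\cong H_i(A_g;R)\oplus\widetilde H_{i-1}(A_{g-1};R)\ ,\]
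and the second projection is the boundary map. Up to a unit, $z_{g,I}$ is the image of $b_I\cap\mu$. Its boundary is therefore torsion, by corollary \ref{cor: lift}. So $z_{g,I}$ differs by a torsion class from its component $z'_{g,I}\in H_\bullet(A_g;R)$, and \eqref{levelone} holds for the $z'_{g,I}$ as well. Its non-zero values are units, so the images of the $b_Jb_g^c$ in $H^\bullet(A_g;\F_p)$ are independent.

Finally, assume also that $p>g+2$, and let $n=g+1$ and $d=\binom{n+1}{2}$. Then $\GL_n(\Z)$ has no element of order $p$. The space $\PP_n/\SL_n(\Z)$ is an oriented $\F_p$-homology manifold of dimension $d$, and elements of determinant $-1$ reverse its orientation. Poincar\'e duality and the decomposition into eigenspaces for this involution give
\[H^i(\SL_n(\Z);\F_p)\cong H^i(\GL_n(\Z);\F_p)\oplus H_c^{d-i}(\GL_n(\Z);\F_p)^\vee\ .\]
The lattices $\Omega_c^{d-i-2}(g)_\Z$ and $\Omega_{nc}^{i-g}(g)_\Z$ are dual under the wedge product. Thus $(v)$ follows from $(i)$ and a choice of retraction for $(iii)$.
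\end{proof}

\subsection{Products}

\begin{proof}[Proof of corollary \ref{cor: products}]
Again let $R=\Z_{(p)}$. Ash, Miller and Patzt \cite[\S2]{AMP} obtain the Hopf algebra as the homology of a differential graded bialgebra of coinvariant sharblies, whose structure constants are integers. In rank $a\leq n$, the $R$-span of these sharblies computes $H_\bullet(\GL_a(\Z);\St_a\otimes R)$, because their stabilisers are finite of order prime to $p$. In these ranks the homology modulo torsion inherits the product and coproduct. So does its reduction $\mathcal H$ modulo $p$.

For odd $g$ with $3\leq g\leq n$, we have $H_i(A_g,A_{g-1};R)=H_{i-g+1}(\GL_g(\Z);\St_g\otimes R)$ by \S\ref{sect: models} and the Solomon--Tits theorem. By \eqref{levelone}, the classes $z_{g,I}$ are independent in $\mathcal H$.

They are also primitive, which may be checked over $\Q$. The reduced coproduct is induced by an equivariant map $\St(V)\to\bigoplus_{W\in\TT}\St(W)\otimes\St(V/W)$, followed by Shapiro's isomorphism and by the projection from a parabolic subgroup to its Levi quotient. The restriction of $b_I$ to a parabolic subgroup comes from the Levi quotient, by the proof of lemma \ref{lem: reduced} (1) applied to $\GL_g(\Q)$. Each component of the reduced coproduct of $z_{g,I}$ is thus a cap product with the corresponding component for $[X_g]$. As observed in \cite{AMP}, the latter vanishes. It has degree $\binom g2$, which exceeds the virtual cohomological dimension $\binom a2+\binom{g-a}2$ of the Levi quotient.

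The class $\epsilon$ is primitive too. Consider a non-trivial linear relation in rank $n$ between monomials in these independent primitive elements, and let $m\leq n$ be the largest number of factors which occurs. The iterated reduced coproduct with values in $\mathcal H^{\otimes m}$ kills the shorter monomials, and sends those of length $m$ to their graded symmetrisations. These are independent since $m<p$, which is a contradiction.

The monomials are therefore independent in $\mathcal H$, and hence in $H_\bullet(\GL_n(\Z);\St_n\otimes\F_p)$. The last inclusion in the statement is Borel--Serre duality \cite{BS}, which holds with coefficients in $\F_p$ because $p>n+1$.
\end{proof}

\end{document}
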